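\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\WW}{\mathcal W}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Greedy lattice animals]{Greedy lattice animals: Continuity of the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the sites of $\Zd$, $d\ge2$, carry independent real scores with a common law. A greedy lattice animal in a box is a connected subset of the box of largest total score. Under a tail condition, it is known to fill a positive fraction of a large box when the growth constant $N$ of the model is positive. We prove that this transition is continuous in every dimension: the fraction is zero when $N=0$, and it tends to zero at an explicit rate when the scores are shifted so that $N\downarrow0$. We assume only that $N$ is finite and that the critical law gives mass to $(0,\infty)$. Without the second assumption, we show that the jump is a percolation probability. As a consequence, Hammond's inequality $G\le LN$ is strict whenever scores exceeding $N$ occur.
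\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge2$, and let $\{X_v:v\in\Zd\}$ be independent real scores, each of law $F$. A {\it lattice animal} is a finite, non-empty, connected set $\xi\subset\Zd$, and its {\it weight} is $S(\xi)=\sum_{v\in\xi}X_v$. Write $N_n$ for the largest weight of an animal that has $n$ sites and contains the origin, and put
\[
N=\limsup_{n\to\infty}n^{-1}N_n .
\]
This is a constant, by the zero-one law. For non-negative scores, it was shown to be a finite limit in \cite{CGGK,GK} under a moment condition, and in \cite{Martin} under the weaker condition
\begin{equation}\label{martin}
\int_0^\infty(1-F(x))^{1/d}\,dx<\infty .
\end{equation}
Dembo, Gandolfi and Kesten \cite{DGK} extended this to scores with an arbitrary negative tail. The exact criterion for $N<\infty$ with non-negative scores was found recently in \cite{BSV}. Our only assumption on the tails of $F$ will be that $N<\infty$.

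The model has a phase transition at $N=0$. To describe it, let $G_n$ be the largest weight of an animal in the box $B_n=\{0,\ldots,n-1\}^d$, and let $L_n$ be the least size of an animal in $B_n$ of that weight. Set
\[
G=\lim_{n}n^{-d}G_n,\qquad L=\liminf_{n}n^{-d}L_n,\qquad \overline L=\limsup_{n}n^{-d}L_n .
\]
Suppose that \eqref{martin} holds. By \cite{DGK}, $G_n$ is at most of order $n$ when $N<0$ and is of order $n^d$ when $N>0$. Hammond \cite[Theorems 1.1--1.3]{Ham} proved that the limit $G$ exists, and that, when $N>0$, the optimal animal reaches nearly every cell of a fixed mesh, so that $L>0$, and satisfies
\begin{equation}\label{hamineq}
G\le LN .
\end{equation}
For $N=0$, he proved that $G_n=o(n(\log n)^c)$ for each $c>d/(d-1)$ \cite[Theorem 1.4]{Ham}.

The quantity $L$ plays the part of the percolation probability, and these results leave its behaviour at the transition undecided. Hammond points out that the statement that $L=0$ when $N=0$ corresponds to the absence of an infinite cluster in critical percolation, and that it would follow from a strict concavity property that he does not prove. Aldous and Krikun \cite{AK} raised a similar question for tours through Poisson points. A small value of $G_n$ at criticality does not rule out a jump in $L$. There might be a dense phase, of zero weight per unit volume, which loses in a finite box only by a surface cost and which takes over as soon as $N>0$.

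Our main result excludes this. Adding $\mu$ to every score adds $\mu$ to $N$, so every law with $N<\infty$ is a shift of a critical one. We write $G_n(\mu)$, $G(\mu)$, $L(\mu)$, and so on, for the quantities defined by the scores $X_v+\mu$. Put
\[
\omega(\mu)=\begin{cases}\big(\log(1/\mu)\big)^{-(d-2)/2}, & d\ge3,\\[2pt]
\big(\log\log(1/\mu)\big)^{-1/2}, & d=2.\end{cases}
\]

\begin{theorem}\label{thmmain}
Suppose that $N=0$ and $\PP(X_0>0)>0$. There are positive constants $C$ and $\mu_0$, depending on $F$ and $d$, such that, almost surely, for all $\mu\in(0,\mu_0)$,
\[
G(\mu)\le C\mu\,\omega(\mu)\qquad\text{and}\qquad \overline L(\mu)\le C\omega(\mu).
\]
If $d\ge3$ and, for some $\kappa>0$, $\PP(X_0\ge x)\ge x^{-\kappa}$ for all large $x$, then the same bounds hold with $\omega(\mu)$ replaced by $\mu^{(d-2)/(2d+2\kappa)}$.
\end{theorem}

In particular, the mesh size in \cite[Theorem 1.1]{Ham} must diverge as $N\downarrow0$. The law $F$ may have atoms and any negative tail. The hypothesis that positive scores occur cannot be dropped, and the next result says what happens without it. Let $\theta(p)$ and $p_c$ denote the percolation probability and the critical value of site percolation on $\Zd$.

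\begin{theorem}\label{thmjump}
For every law with $N=0$, almost surely,
\[
\lim_{\mu\downarrow0}L(\mu)=\lim_{\mu\downarrow0}\overline L(\mu)=\theta\big(\PP(X_0\ge0)\big).
\]
This number is positive if and only if $X_0\le0$ almost surely and the sites of score zero percolate.
\end{theorem}

We use no information about $\theta(p_c)$. Our third theorem improves \eqref{hamineq} by showing that a dense animal always falls short of the rate $N$.

\begin{theorem}\label{thmstrict}
Suppose that $N<\infty$ and $\PP(X_0>N)>0$. There is a constant $C$ such that the following holds almost surely, with $\psi(0)=0$ and, for $\al\in(0,1]$,
\[
\psi(\al)=\begin{cases}\exp\big(-C\al^{-2/(d-2)}\big), & d\ge3,\\[2pt]
\exp\big(-\exp(C\al^{-2})\big), & d=2.\end{cases}
\]
If $\xi_j\subseteq B_{n_j}$ are animals with $n_j\to\infty$ and $n_j^{-d}|\xi_j|\to\al$, then
\[
\limsup_{j\to\infty}n_j^{-d}S(\xi_j)\le N\al-\psi(\al).
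\]
In particular, $G\le LN-\psi(L)$.
\end{theorem}

\begin{corollary}\label{cor}
If $N\le0$, then $n^{-d}L_n\to0$ almost surely. Thus, under \eqref{martin}, $L>0$ if and only if $N>0$. Under \eqref{martin}, $G<LN$ whenever $N>0$ and $\PP(X_0>N)>0$.
\end{corollary}

The first assertion was known for $N<0$ when the scores are bounded below \cite{Ham} or have an exponentially decaying positive tail \cite{DGK}. Since we do not assume \eqref{martin}, we need to know that $G$ exists. The following extends \cite[Theorem 1.2]{Ham} to its full range. Lemma \ref{lemsub} shows that $\EE X_0^+<\infty$ whenever $N<\infty$.

\begin{prop}\label{propG}
If $\EE X_0^+<\infty$, then $n^{-d}G_n$ converges almost surely to a constant $G\in[0,\infty)$. Otherwise, $n^{-d}G_n\to\infty$ almost surely.
\end{prop}

We do not expect the logarithmic rates to be sharp. The non-rigorous analysis in \cite{Aldous} of a mean-field model of trees predicts a power law. We obtain one only in the case named in Theorem \ref{thmmain}. Nor do we decide whether $L=\overline L$ when $N>0$.

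\medskip
\noindent{\bf Why there is no dense critical phase.}

In two dimensions, we use the mechanism of Aizenman and Wehr \cite{AW}: the weight of a dense set in a box of side $t$ fluctuates on the scale $t^{d/2}$, which can overcome a boundary cost of order $t^{d-1}$. An iterated logarithm arises from this mechanism in \cite{Chatterjee,DHP} as well.

For $d\ge3$ the boundary term wins that comparison, and we use instead the fact that an animal is held together by a tree. If the tree is cut into pieces that each have boundedly many neighbours, then the removal of a piece can be repaired by boundedly many {\it paths}. Their cost is of order $t$, where $t$ is the width of the gaps to be crossed. On the other hand, fluctuations show that it typically costs about $t^{d/2}\gg t$ to deprive a dense optimal animal of a box of side $t$. So a piece that contains all of the animal in such a box has positive weight, unless it leaves a gap much wider than $t$. We show that wide gaps are no more numerous, up to a constant, than such pieces at the larger scale. The scale can then be chosen so that the total weight of the pieces is positive. The count of wide gaps is in the spirit of the Burton--Keane argument \cite{BK}.

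\medskip
\noindent{\bf Organization.}

Section \ref{secG} collects the percolation estimates and proves Proposition \ref{propG}. In Section \ref{seclow}, we show that large animals contain many sites whose scores can be raised. The bound on $G(\mu)$ in Theorem \ref{thmmain} is proved in Section \ref{sechigh} for $d\ge3$ and in Section \ref{secplane} for $d=2$. The remaining statements are deduced in Section \ref{secend}.

\medskip
\noindent{\bf Remark.}

Results of \cite{Ham} are numbered as in the arXiv version. In Sections \ref{secG}--\ref{secplane} we fix $\mu\in[0,1]$ and write $Y_v=X_v+\mu$ and $Y(\xi)=\sum_{v\in\xi}Y_v$. The positive constants $c$ and $C$ may change from line to line. They depend on $F$ and $d$, but not on $\mu$.

\section{Wired boxes and the constant $G$: proof of Proposition \ref{propG}}\label{secG}

A {\it $t$-box} is a translate $Q$ of $B_t$. We write $3Q$ for the concentric $3t$-box, and $\partial Q$ for the set of sites of $Q$ that have a neighbour outside $Q$. This set is connected and has at most $2dt^{d-1}$ sites. Diameters are measured in the supremum norm.

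As in \cite{DGK,Ham}, we fix a large $\la\ge1$ and call $v$ {\it white} if $X_v\ge-\la$, and {\it black} otherwise. Given the colouring, the scores are independent. Let $\WW$ be the infinite white cluster. The {\it hole} $O(y)$ is the component of $y$ in $\Zd\setminus\WW$; it is empty if $y\in\WW$. We need two standard estimates.

\begin{lemma}\label{lemperc}
If $\la$ is large enough, there is $\rho\ge1$ such that, for all $t\ge1$:
\begin{itemize}
\item[(a)] $\PP(\operatorname{diam}O(y)\ge t)\le Ce^{-ct}$;
\item[(b)] for a $t$-box $Q$, with probability at least $1-Ce^{-ct}$, any two sites of $\WW\cap3Q$ are joined by a white path of at most $\rho t$ sites.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ga$ be an animal disjoint from $\WW$. Add to it the white clusters that it meets, together with their neighbours. The sites of the resulting animal that are adjacent to the unbounded component of its complement are black, and they form a connected set when diagonal steps are allowed \cite{Timar}. This set surrounds $\ga$, so (a) follows by a Peierls count. Part (b) is the estimate of Antal and Pisztora \cite{AP}, in the form \cite[Lemma 2.14]{DGK}, with a union bound; see \cite[Section 2]{Ham}.
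\end{proof}

\begin{defin}\label{defclear}
A $t$-box $Q$ is {\rm clear} if the following two conditions hold.
\begin{itemize}
\item[(i)] Each site of $\WW\cap Q$ is joined by a white path of at most $\rho t$ sites to each connected set that meets both $Q$ and $\WW$.
\item[(ii)] The set $\WW\cap Q$ has a connected subset of at least $t^{3/2}$ sites.
\end{itemize}
\end{defin}

\begin{lemma}\label{lemclear}
A $t$-box is clear with probability at least $1-C\exp(-ct^{1/8})$.
\end{lemma}

\begin{proof}
If all holes meeting $Q$ have diameter less than $t-1$, then a connected set that meets $Q$ and $\WW$ also meets $\WW\cap3Q$. So (i) follows from Lemma \ref{lemperc}. For (ii), let $t$ be large and $s=\lfloor t^{1/8}\rfloor$. Tile $\Zd$ by $s$-boxes, and consider the tiles in $Q$ at distance more than $\rho s$ from its complement. There are at least $c(t/s)^d\ge t^{3/2}$ of them. With probability at least $1-Ct^de^{-cs}$, each of them meets $\WW$ and has the property in Lemma \ref{lemperc}(b). Choose a site of $\WW$ in each, and join the sites in adjacent tiles by white paths of at most $\rho s$ sites. These paths stay in $Q$.
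\end{proof}

We next attach a white substitute to any connected set. For $y\in\Zd$, let $\tau\ge2$ be the least integer such that $y+[-\tau+1,\tau-1]^d$ contains the holes of $y$ and of its neighbours. Let $D(y)$ be the union of all shortest white paths between sites of $\WW\cap(y+[-\tau,\tau]^d)$, and let $D(\pi)=\bigcup_{y\in\pi}D(y)$. If $y'$ is $y$ or a neighbour of $y$, then $D(y')$ contains the outer boundary of $O(y)$ when $y\notin\WW$, and contains $y$ when $y\in\WW$. This gives the first two of the following properties, and Lemma \ref{lemperc} gives the third.
\begin{itemize}
\item[(D1)] If $\pi$ is an animal, then $D(\pi)$ is an animal contained in $\WW$.
\item[(D2)] A connected set containing $y$ either lies in $O(y)$ or meets $D(y)$.
\item[(D3)] $\PP\big(D(y)\not\subseteq y+[-t,t]^d\big)\le Ce^{-ct}$, and so $\EE|D(y)|\le C$.
\end{itemize}

\begin{defin}
A possibly empty subset $\zeta$ of a box $Q$ is {\rm wired} if each of its components meets $\partial Q$. Let $W(Q)$ be the maximum of $Y(\zeta)$ over wired subsets of $Q$.
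\end{defin}

Boundary functionals of this kind are a standard tool in Euclidean optimization \cite{Yukich}. Given a wired $\zeta\subseteq Q$, we {\it glue} it by discarding the components that miss $D(\partial Q)$ and adding $D(\partial Q)$. The result is an animal. By (D2), its weight is at least $Y(\zeta)-\mathcal E(Q)$, where
\[
\mathcal E(Q)=\sum_{y\in\partial Q}\Big(\la|D(y)|+\sum_{v\in O(y)}Y_v^+\Big).
\]
When sets in several disjoint boxes are glued, the errors add. If $\EE X_0^+<\infty$, then conditioning on the colouring shows that $\EE\,\mathcal E(Q)\le Ct^{d-1}$ for a $t$-box.

\begin{proof}[Proof of Proposition \ref{propG}]
Suppose that $\EE X_0^+<\infty$, and tile $\Zd$ by $t$-boxes. An animal that is not contained in one tile meets each tile in a wired set. The animals in $B_n$ that lie in one tile have weight at most $o(n^d)$ almost surely. By the strong law,
\[
\limsup_n n^{-d}G_n(\mu)\le t^{-d}\,\EE W(B_t).
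\]
Conversely, glue an optimal wired set in each tile contained in $[\eps n,(1-\eps)n]^d$. The boundaries of these tiles form a connected set, so by (D1) we obtain a single animal. By (D3) and the Borel--Cantelli lemma, it lies in $B_n$ for all large $n$. Applying the ergodic theorem and letting $\eps\downarrow0$,
\[
\liminf_n n^{-d}G_n(\mu)\ge t^{-d}\big(\EE W(B_t)-Ct^{d-1}\big).
\]
Since $t$ is arbitrary, the limit $G(\mu)$ exists and is a non-negative constant. Moreover, for every $t$,
\begin{equation}\label{wbounds}
G(\mu)t^d\le\EE W(B_t)\le G(\mu)t^d+Ct^{d-1}.
\end{equation}

If $\EE X_0^+=\infty$, apply this to the scores $\min\{X_v,M\}$. As $\WW\cap B_t$ is wired, their constant $G$ is at least $\EE[\min\{X_0,M\};\,0\in\WW]$, which tends to infinity with $M$.
\end{proof}

\section{Low sites in large animals}\label{seclow}

\begin{lemma}\label{lemsub}
If $N<\infty$, then $\EE X_0^+<\infty$. If $a>0$ and $N<a$, then $\PP(X_0\ge a)<p_c$.
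\end{lemma}

\begin{proof}
Suppose that each site is declared open or closed according to its own score and an independent coin, that open sites are white, and that they have density above $p_c$. Looking only at the set of open sites, choose an increasing sequence of animals containing the origin, one of each size, whose union has finitely many closed sites. The strong law gives $N\ge\EE[X_0\mid 0\text{ is open}]$. Taking all white sites to be open proves the first claim. If $\PP(X_0\ge a)\ge p_c$, open the sites of score at least $a$, and open each other white site with probability $\eps$. Letting $\eps\downarrow0$ gives $N\ge a$.
\end{proof}

From now until the end of Section \ref{secplane}, we assume that $N=0$, that $\PP(X_0>0)>0$, and that $\mu>0$. Fix $a>0$ with $\PP(X_0\ge2a)>0$.

\begin{defin}
A site $v$ is {\rm low} if $-\la\le X_v<a$, and {\rm high} if $X_v\ge2a$. The number of low sites in a set $\zeta$ is denoted by $\ell(\zeta)$.
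\end{defin}

Both types have positive probability. Turning a low site into a high one raises its score by at least $a$ and leaves the colouring unchanged.

\begin{lemma}\label{lemlow}
If $\la$ is large enough, there is a constant $C_0$, independent of $\mu$, with the following property. If each of the random sets $\zeta_n\subseteq B_n$ is either connected or wired, then, as $n\to\infty$,
\[
\EE Y(\zeta_n)\le C_0\,\mu\,\EE\ell(\zeta_n)+o(n^d).
\]
\end{lemma}

\begin{proof}
Tile $\Zd$ by $m$-boxes. Call a tile $Q$ {\it bad} if $3Q$ contains a black site, or a path of sites of score at least $a$ from $Q$ to $\partial(3Q)$. By Lemma \ref{lemsub} and exponential decay in subcritical percolation \cite[Chapter 5]{Gr}, the probability $\delta$ of this event can be made as small as we wish by choosing $m$ and then $\la$. There are at most $C_d^{\,j}$ connected sets of $j$ tiles containing the tile of the origin, where $C_d$ depends only on $d$. In each, the probability that at least half of the tiles are bad is at most $2^j\delta^{j/(2\cdot3^d)}$. So, for small $\delta$, this happens for only finitely many such sets, almost surely.

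An animal that meets a tile $Q$ which is not bad, and is not contained in $3Q$, has a low site in $3Q$. Hence $\ell(\ga)\ge|\ga|/(2(3m)^d)$ for all but finitely many animals $\ga\ni0$. Since $N=0$, we also have $Y(\ga)\le2\mu|\ga|$ for all but finitely many of them. With $C_0=4(3m)^d$, the identically distributed variables
\[
Z(y)=\sup_{\ga\ni y}\big(Y(\ga)-C_0\mu\,\ell(\ga)\big)
\]
are therefore almost surely finite.

Let $M>0$. A component $\ga$ of $\zeta_n$ either contains a site with $Z\le M$, in which case $Y(\ga)\le C_0\mu\ell(\ga)+M$, or consists of sites with $Z>M$. There are at most $2dn^{d-1}$ components, so
\[
\EE Y(\zeta_n)\le C_0\mu\,\EE\ell(\zeta_n)+2dMn^{d-1}+n^d\,\EE\big[Y_0^+;\,Z(0)>M\big].
\]
The last expectation tends to zero as $M\to\infty$.
\end{proof}

We now fix $\la$ so that Lemmas \ref{lemperc} and \ref{lemlow} hold.

\section{The cost of losing a box: the case $d\ge3$}\label{sechigh}

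Let $r<n$ be powers of two. A {\it dyadic box} is a $t$-box $tz+B_t\subseteq B_n$, where $z\in\Zd$ and $t$ is a power of two. A {\it scale} is a power of two in $[r,n]$.

In this section only, we set $Y_v=0$ for $v\notin B_n$; colours are still defined by $X$. For $U\subseteq B_n$, let $Y^U_v=\min\{Y_v,-\la\}$ if $v\in U$, and $Y_v^U=Y_v$ otherwise. Put
\[
H^U=\max\big\{Y^U(\ga):\ga\text{ is an animal in $\Zd$ that meets }\WW\big\},\qquad H=H^\emptyset,
\]
and let $\Delta(U)=H-H^U\ge0$. Note that $H^U\ge0$, that every white site has $Y^U_v\ge-\la$, and that, given the colouring, $H^U$ does not depend on the scores of the white sites of $U$.

Let $\xi$ be the first animal, in a fixed enumeration, that attains $H$. The set $\xi\cap B_n$ is connected or wired. Conversely, any wired subset of $B_n$ can be extended outside $B_n$ to an animal that meets $\WW$. By \eqref{wbounds} and Lemma \ref{lemlow},
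\begin{equation}\label{hbounds}
G(\mu)n^d\le\EE H\le C_0\,\mu\,\EE\ell(\xi\cap B_n)+o(n^d).
\end{equation}
Our aim is to bound $\EE\ell(\xi\cap B_n)$ in terms of $\EE H$. We first show that few low sites of $\xi$ lie in boxes that are cheap to lose. The proof is the usual bound on the total influence of a bounded monotone function.

\begin{lemma}\label{leminf}
For a $t$-box $Q\subseteq B_n$ and $u\ge1$,
\[
\EE\big[\ell(\xi\cap Q);\ \Delta(Q)<u\big]\le Cu\,t^{d/2}.
\]
\end{lemma}

\begin{proof}
Let $J$ be the set of sites of $Q$ that are low or high. Generate the score at each $v\in J$ from a low value, a high value, and an independent Bernoulli variable $\eta_v$ that selects the high value when it equals one. Its parameter $p\in(0,1)$ depends only on $F$. Condition on everything except $(\eta_v)_{v\in J}$. This fixes $\WW$ and $H^Q$, so $f=\min\{\Delta(Q),u+a\}$ is an increasing function of $\eta$ with values in $[0,u+a]$. Let $\nabla_vf\ge0$ be the increase in $f$ as $\eta_v$ goes from $0$ to $1$. If $\Delta(Q)<u$ and $v$ is a low site of $\xi\cap Q$, then $\nabla_vf\ge a$, as we see by using the same animal $\xi$. Conditionally, then,
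\[
a\,\EE\big[\ell(\xi\cap Q);\,\Delta(Q)<u\big]\le\sum_{v\in J}\EE\nabla_vf
=\frac{\EE\big[f\sum_{v\in J}(\eta_v-p)\big]}{p(1-p)}\le\frac{(u+a)|J|^{1/2}}{\sqrt{p(1-p)}}.\qedhere
\]
\end{proof}

Set $K=800\,d\la\rho$ and
\[
u(t)=Kr\,(t/r)^{5/4}.
\]
The exponent $5/4$ is chosen to lie strictly between $1$ and $d/2$.

\begin{defin}
For a scale $t$, a dyadic $t$-box $Q$ is {\rm good} if it is clear and $\Delta(Q)\ge u(t)$. A dyadic $r$-box is {\rm regular} if every dyadic box that contains it, including itself, is good.
\end{defin}

Let $\mathcal R$ be the set of regular boxes. Each site of $B_n$ lies in a regular box or in a dyadic box, of side at least $r$, that is not good. Summing Lemmas \ref{lemclear} and \ref{leminf} over the latter boxes gives
\begin{equation}\label{regcount}
\begin{split}
\EE\ell(\xi\cap B_n)&\le r^d\,\EE|\mathcal R|+Cn^d\sum_{\text{scales }t}\Big(u(t)t^{-d/2}+e^{-ct^{1/8}}\Big)\\
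&\le r^d\,\EE|\mathcal R|+Cr^{1-d/2}n^d .
\end{split}
\end{equation}

The part of $\xi$ in a regular box may consist of many strands that are joined only far away. We therefore plant in some of these boxes a {\it connected} set that is expensive to lose. Let $k\ge1$ be an integer and $b>0$ a real number, with
\begin{equation}\label{kb}
k\le r^{3/2}\qquad\text{and}\qquad kb\ge2Kr .
\end{equation}
In each clear dyadic $r$-box $Q$, choose a connected set $\Sigma_Q\subseteq\WW\cap Q$ of $k$ sites, and a site $x_Q\in\Sigma_Q$, by a rule that depends only on the colouring. Call $Q$ {\it seeded} if $X_v\ge b$ for all $v\in\Sigma_Q$, and let
\[
R=\{x_Q:Q\text{ is regular and seeded}\}.
\]

\begin{lemma}\label{lemseed}
We have $\EE|R|\ge\PP(X_0\ge b)^k\,\EE|\mathcal R|$. If $Q$ is regular and seeded, then $\Delta(\Sigma_Q)\ge u(r)$ and $\Sigma_Q\subseteq\xi$.
\end{lemma}

\begin{proof}
Fix $Q$, and condition on the colouring and on all scores except those at the white sites of $Q$. We may suppose that $Q$ is clear. Raising the remaining scores cannot lower $H$, and does not change $H^{Q'}$ for any $Q'\supseteq Q$. So the event that $Q$ is regular is increasing in these scores. The event that $Q$ is seeded is also increasing, and has conditional probability at least $\PP(X_0\ge b)^k$. Harris's inequality gives the first claim.

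Now let $Q$ be regular and seeded, write $\Sigma=\Sigma_Q$, and let $\ga$ attain $H^\Sigma$. If $\ga$ misses $Q$, then $H^\Sigma\le H^Q\le H-u(r)$. Otherwise, since $Q$ is clear, we may join $\Sigma$ to $\ga$ by a white path of at most $\rho r$ sites. The union shows that
\[
H\ge H^\Sigma+kb-\la\rho r\ge H^\Sigma+u(r).
\]
In either case $\Delta(\Sigma)\ge u(r)>0$, so $\xi$ meets $\Sigma$. As $\Sigma$ is connected and its scores are positive, optimality forces $\Sigma\subseteq\xi$.
\end{proof}

The next proposition is the main step. Its proof is deterministic.

\begin{prop}\label{proptree}
Almost surely, $H\ge|R|$.
\end{prop}

\begin{proof}
We may suppose that $R\ne\emptyset$. For $x=x_Q\in R$, put $U_r(x)=\Sigma_Q$. For a scale $s>r$, let $U_s(x)$ be the dyadic $s$-box containing $x$. At every scale $s$, the set $U_s(x)$ contains $x$, lies in a clear $s$-box, and satisfies
\begin{equation}\label{gain}
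\Delta(U_s(x))\ge u(s).
\end{equation}
Choose a spanning tree $T$ of $\xi$ that contains a spanning tree of each of the disjoint sets $U_r(x)$, $x\in R$. The {\it $s$-hull} of $x\in R$ is the smallest subtree of $T$ that contains $\xi\cap U_s(x)$. Let $\nu(s)$ be the largest number of pairwise disjoint $s$-hulls. By the choice of $T$, we have $\nu(r)=|R|$. We also note the familiar fact that
\begin{equation}\label{hit}
\text{some set of at most $\nu(s)$ sites meets every $s$-hull.}
\end{equation}
To see it, root $T$ and select a hull whose top vertex is furthest from the root. Every hull that meets the selected one contains this vertex. Record the vertex, discard those hulls, and repeat. The selected hulls are disjoint.

Fix a scale $t$ that maximizes $u(t)\nu(t)$.

\smallskip
\noindent{\it Step 1: cutting the tree.} Take $\nu(t)$ disjoint $t$-hulls. Contract each to a vertex, and consider the smallest subtree of the contracted tree that contains these vertices. Its leaves are hulls, and a tree has no more vertices of degree at least three than it has leaves. So at least half of the hulls have degree at most two. Keep only these, and repeat the construction with them, obtaining a tree $T'$. Their degrees do not increase.

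The {\it nodes} of $T'$ are the kept hulls and the vertices of degree at least three; the latter are single sites, of degree at most $2d$. On each path of $T'$ between consecutive nodes, delete one edge. This splits $T$ into subtrees, one for each node, which we call {\it pieces}. The {\it branches} of a piece $A$ are the components of $T\setminus A$. The construction has the following properties.
\begin{itemize}
\item[(P1)] There are at most $2\nu(t)$ pieces, and at least $\nu(t)/2$ of them contain a $t$-hull.
\item[(P2)] Each piece has at most $2d$ branches, and each branch contains a site of $R$.
\item[(P3)] Each piece contains a site of $R$ or has at least three branches.
\end{itemize}

\smallskip
\noindent{\it Step 2: removing one piece.} Say that a piece $A$ is {\it $s$-separating} if its branches can be divided into two non-empty classes in such a way that, whenever $x\in R$ lies in a branch of one class, $U_s(x)$ meets no branch of the other. No piece is $n$-separating, by (P2) and because $U_n(x)=B_n$. Let $s(A)$ be the least scale $s\ge t$ at which $A$ is not $s$-separating.

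Link two branches if one of them contains a site $x\in R$ for which $U_{s(A)}(x)$ meets the other. By the definition of $s(A)$, these links connect all of the branches. Every branch meets $R\subseteq\WW$, so by Definition \ref{defclear}(i) each link can be realized by a white path of at most $\rho s(A)$ sites. Adding at most $2d$ such paths to $\xi\setminus A$ produces an animal that meets $\WW$. If $U\subseteq B_n$ satisfies $U\cap\xi\subseteq A$, then this animal shows that $H^U\ge H-Y(A)-2d\la\rho\,s(A)$. Equivalently,
\begin{equation}\label{piece}
Y(A)\ge\Delta(U)-2d\la\rho\,s(A).
\end{equation}
If $A$ has no branches, then \eqref{piece} holds because $H^U\ge0$. Take $U=U_t(x)$ when $A$ contains the $t$-hull of a site $x$, and $U=\emptyset$ when it contains no $t$-hull. Summing over the pieces and using \eqref{gain} and (P1), we obtain
\begin{equation}\label{sum}
H\ge\tfrac12u(t)\nu(t)-2d\la\rho\sum_As(A).
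\end{equation}

\smallskip
\noindent{\it Step 3: at most $6\nu(s)$ pieces are $s$-separating.} Let $I$ be a set as in \eqref{hit}. The pieces, joined by the deleted edges, form a tree. Let $\mathcal T$ be its smallest subtree that contains all pieces meeting $I$. Call a piece {\it special} if it meets $I$ or has degree at least three in $\mathcal T$. There are at most $2\nu(s)$ special pieces. The other pieces of $\mathcal T$ form at most $2\nu(s)$ paths, which we call {\it segments}. It is enough to show that every $s$-separating piece that is not special lies on a segment, and that no segment has three of them.

Let $A$ be $s$-separating and not special. Each of its two classes contains a site $x\in R$. The union of $A$ with that class is a subtree containing $\xi\cap U_s(x)$, and so it contains the $s$-hull of $x$ and meets $I$. Since $A$ misses $I$, each class meets $I$. Thus $A$ lies on a segment. Exactly two of its branches meet $I$, and they belong to different classes.

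Suppose that $A_1,A_2,A_3$ are $s$-separating and lie in this order on one segment. For $i\in\{1,3\}$, let $E_i$ be the branch of $A_i$ that meets $I$ and does not contain $A_2$. Then $I\subseteq E_1\cup E_3$. By (P2) and (P3), there is a site $x\in R$ that lies either in $A_2$ or in a branch of $A_2$ that misses $I$. For $i\in\{1,3\}$, this site lies in the branch of $A_i$ that contains $A_2$. That branch is in the class opposite to $E_i$, so $U_s(x)$ misses $E_i$. The $s$-hull of $x$ therefore lies in the subtree $T\setminus(E_1\cup E_3)$, and misses $I$. This contradicts the choice of $I$.

\smallskip
\noindent{\it Step 4: summation.} If $s(A)>t$, then $A$ is separating at scale $s(A)/2$. By (P1), Step 3 and the choice of $t$, with $s$ ranging over scales,
\[
\sum_As(A)\le2t\nu(t)+12\sum_{s\ge t}s\nu(s)\le14\,u(t)\nu(t)\sum_{s\ge t}\frac{s}{u(s)}\le\frac{98}{K}\,u(t)\nu(t),
\]
since $\sum_{j\ge0}2^{-j/4}<7$. Inserting this in \eqref{sum} gives
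\[
H\ge\tfrac14u(t)\nu(t)\ge\tfrac14u(r)\nu(r)\ge|R|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the bound on $G(\mu)$ in Theorem \ref{thmmain} for $d\ge3$]
Put $\Pi=r^d\,\PP(X_0\ge b)^{-k}$. By \eqref{regcount}, Lemma \ref{lemseed} and Proposition \ref{proptree},
\[
\EE\ell(\xi\cap B_n)\le\Pi\,\EE H+Cr^{1-d/2}n^d .
\]
Substitute this in \eqref{hbounds}, note that $\EE H<\infty$, and let $n\to\infty$. We find that
\begin{equation}\label{final}
G(\mu)\le C\mu\,r^{1-d/2}\qquad\text{whenever}\qquad C_0\mu\Pi\le\tfrac12 .
\end{equation}
Take $b=2a$ and $k=\lceil Kr/a\rceil$, which satisfy \eqref{kb} for large $r$. Then $\Pi\le e^{Cr}$, so for small $\mu$ we may use \eqref{final} with $r$ of order $\log(1/\mu)$. Under the additional hypothesis on the tail, take $k=1$ and $b=2Kr$. Then $\Pi\le Cr^{d+\kappa}$, and we may take $r$ of order $\mu^{-1/(d+\kappa)}$.
\end{proof}

\section{Fluctuations along a line: the case $d=2$}\label{secplane}

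We show that a dense phase would give boxes of many different sizes a fixed chance of containing a heavy set. We then collect these sets along a line, as in the proof of \cite[Theorem 1.4]{Ham}.

We may suppose that $G(\mu)>0$. Put $\al=G(\mu)/(C_0\mu)$, and let $\zeta_n$ attain $W(B_n)$. By \eqref{wbounds} and Lemma \ref{lemlow},
\begin{equation}\label{dense}
\liminf_n n^{-2}\,\EE\ell(\zeta_n)\ge\al .
\end{equation}
In particular, $\al\le1$. Call a possibly empty subset of a box $Q$ {\it grounded} if each of its components meets the bottom row of $Q$. Let $V(Q)$ be the maximum of $Y$ over grounded sets. Then $0\le V(Q)\le W(Q)$, so by \eqref{wbounds} there is a constant $K_1$ such that
\begin{equation}\label{vupper}
\EE V(B_t)\le\tfrac12K_1t\qquad\text{for all }t\le1/G(\mu).
\end{equation}

\begin{lemma}\label{lemtilt}
There are constants $C_1$ and $C_2$ such that, for every multiple $t$ of three with $C_1/\al\le t\le1/G(\mu)$,
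\[
\PP\big(V(B_t)\ge K_1t\big)\ge q:=\exp(-C_2\al^{-2}).
\]
\end{lemma}

\begin{proof}
Let $Q=B_t$, and let $Q'$ be its central $(t/3)$-box. Put $\eps=C_1/(\al t)\le1$ and $h=\eps at^2$. Let $W_\eps$ and $V_\eps$ be the analogues of $W$ and $V$ for the weight $Y(\zeta)+\eps a\,\ell(\zeta)$. Tile $B_n$ by translates of $Q'$, for $n$ a multiple of $t$. The set $\zeta_n$ meets each tile in a wired set, and $Y(\zeta_n)\ge0$. So \eqref{dense} gives
\[
\EE W_\eps(Q')\ge\al h/9 .
\]

Let $\pi$ be the union of $\partial Q'$ and a vertical segment that runs from the bottom row of $Q'$ to a site at distance $t$ below $Q$. Glue a set attaining $W_\eps(Q')$, and add $D(\pi)$. The result is an animal. If $D(y)\subseteq y+[-t/4,t/4]^2$ for all $y\in\pi$, then this animal leaves $Q$, and does so only through the bottom row. Its intersection with $Q$ is then grounded. The weight lost in this construction is bounded by a variable of mean at most $Ct$. The exceptional event is determined by the colouring and has probability at most $Cte^{-ct}$, while the mean of $W_\eps(Q')$ given the colouring is at most $Ct^2$. Hence
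\[
\EE V_\eps(Q)\ge\al h/9-Ct,
\]
where $C$ does not depend on $C_1$.

Since $0\le V\le V_\eps\le V+h$, we have $\min\{V_\eps,h\}\ge V_\eps-V$. Note that $\al h=C_1at$. If $C_1$ is large enough, then \eqref{vupper} gives $\EE\min\{V_\eps(Q),h\}\ge\al h/10$, and also $\al h/20\ge K_1t+a$. Thus
\[
\PP\big(V_\eps(Q)\ge K_1t+a\big)\ge\al/20 .
\]

Now form new scores $X'$ by replacing each low score in $Q$, independently with probability $\eps$, by an independent high score. Let $\zeta$ attain $V_\eps(Q)$. The number of its sites that are changed is binomial, and is at least $\eps\ell(\zeta)-1$ with conditional probability at least $1/2$. Each change adds at least $a$ to the weight of $\zeta$. So, for the scores $X'$, the event $\{V(Q)\ge K_1t\}$ has probability at least $\al/40$.

The density of $X'_v$ with respect to $F$ has mean one and differs from one by at most $C\eps$. The joint density of the scores in $Q$ therefore has second moment at most $(1+C\eps^2)^{t^2}\le\exp(CC_1^2\al^{-2})$. By the Cauchy--Schwarz inequality,
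\[
\PP\big(V(Q)\ge K_1t\big)\ge(\al/40)^2\exp(-CC_1^2\al^{-2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the bound on $G(\mu)$ in Theorem \ref{thmmain} for $d=2$]
Set
\[
M=\lceil16q^{-2}\rceil,\qquad t_j=3\lceil C_1/\al\rceil M^j,\qquad
v_j=\min\{t_j^{-1}V(B_{t_j}),K_1\},\qquad m_j=\EE v_j .
\]
Along the bottom of $B_{t_{j+1}}$ stand $M$ disjoint $t_j$-boxes, and a union of grounded subsets of these boxes is grounded in $B_{t_{j+1}}$. Hence $v_{j+1}\ge\overline v$, where $\overline v$ is an average of $M$ independent copies of $v_j$. If $t_{j+1}\le1/G(\mu)$, then $m_j\le K_1/2$ by \eqref{vupper}, and Lemma \ref{lemtilt} gives
\[
m_{j+1}-m_j\ge\EE\big[K_1-\overline v\,;\ v_{j+1}=K_1\big]\ge(K_1-m_j)q-K_1M^{-1/2}\ge\tfrac14K_1q .
\]
Let $J=\lceil2/q\rceil+1$. If $t_J\le1/G(\mu)$, then $m_J>K_1/2$, contrary to \eqref{vupper}. Therefore
\[
\frac1{C_0\mu}\le\frac1{G(\mu)}<t_J\le\exp\big(\exp(C\al^{-2})\big).
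\]
For small $\mu$, this yields $\al\le C\omega(\mu)$, as required.
\end{proof}

\section{Proofs of the theorems}\label{secend}

The function $\mu\mapsto n^{-d}G_n(\mu)$ is $1$-Lipschitz. So, almost surely, it converges to $G(\mu)$ for all $\mu$ at once.

\begin{proof}[Proof of Theorem \ref{thmmain}]
The bound on $G(\mu)$ has been proved. An optimal animal for the shift $\mu$ shows that $G_n(2\mu)\ge G_n(\mu)+\mu L_n(\mu)$. Hence $\overline L(\mu)\le G(2\mu)/\mu\le C\omega(\mu)$ for small $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmjump}]
Write $\theta=\theta(\PP(X_0\ge0))$. The sites of $B_t$ that lie in an infinite cluster of non-negative scores form a wired set. By \eqref{wbounds}, $G(\mu)\ge\mu\theta$ for $\mu\in(0,1]$. If $\PP(X_0>0)>0$, then Theorem \ref{thmmain} shows that $\theta$ and both limits are zero.

Suppose instead that $X_0\le0$ almost surely. Then $G_n(\mu)\le\mu L_n(\mu)$, so $L(\mu)\ge\theta$. For the upper bound, fix $\eta>0$ and $k\in\mathbb N$. Since $G(\mu)\ge0$, an optimal animal for the shift $\mu$ has at most $(\mu/\eta+o(1))n^d$ sites of score at most $-\eta$. Each of its other sites belongs to a cluster of $\{v:X_v>-\eta\}$. Unless the animal has at most $k$ sites, this cluster either has more than $k$ sites or is adjacent to one of the former sites. Writing $\mathcal C_\eta$ for the cluster of the origin, the ergodic theorem gives
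\[
\overline L(\mu)\le\PP(|\mathcal C_\eta|>k)+(2dk+1)\mu/\eta .
\]
Let $\mu\downarrow0$, then $\eta\downarrow0$, and then $k\to\infty$. The right-hand side tends to $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmstrict}]
After subtracting $N$ from every score, we may assume that $N=0$. For $\mu\in(0,\mu_0)$, we have $S(\xi_j)+\mu|\xi_j|\le G_{n_j}(\mu)$. By Theorem \ref{thmmain},
\[
\limsup_j n_j^{-d}S(\xi_j)\le\mu\big(C\omega(\mu)-\al\big).
\]
If $\al=0$, let $\mu\downarrow0$. Otherwise, take the largest $\mu\le\mu_0/2$ with $C\omega(\mu)\le\al/2$. The right-hand side is then at most $-\mu\al/2$, which is at most $-\psi(\al)$ if the constant in $\psi$ is large enough. For the last assertion, apply the first to optimal animals for the original scores, along a subsequence on which $n^{-d}L_n\to L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $N\le0$. If $X_0\le0$ almost surely, then $L_n=1$. Otherwise, apply Theorem \ref{thmstrict} along a subsequence on which $n^{-d}L_n\to\overline L$. This gives $0\le G\le\overline LN-\psi(\overline L)$, so $\overline L=0$. If \eqref{martin} holds and $N>0$, then $L>0$ by \cite[Theorem 1.1]{Ham}. When also $\PP(X_0>N)>0$, Theorem \ref{thmstrict} gives $G\le LN-\psi(L)<LN$.
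\end{proof}

\begin{thebibliography}{99}

\bibitem{AW}
M. Aizenman and J. Wehr.
\newblock Rounding effects of quenched randomness on first-order phase transitions.
\newblock {\em Comm. Math. Phys.}, 130:489--528, 1990.

\bibitem{Aldous}
D. J. Aldous.
\newblock Percolation-like scaling exponents for minimal paths and trees in the stochastic mean field model.
\newblock {\em Proc. R. Soc. A}, 461:825--838, 2005.

\bibitem{AK}
D. J. Aldous and M. Krikun.
\newblock Percolating paths through random points.
\newblock {\em ALEA}, 1:89--109, 2006.

\bibitem{AP}
P. Antal and A. Pisztora.
\newblock On the chemical distance for supercritical Bernoulli percolation.
\newblock {\em Ann. Probab.}, 24:1036--1048, 1996.

\bibitem{BSV}
J. Baslingker, D. Spivak and B. Vir\'ag.
\newblock Sharp integral condition for linear growth of greedy lattice animals.
\newblock arXiv:2611.24341, 2026.

\bibitem{BK}
R. M. Burton and M. Keane.
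\newblock Density and uniqueness in percolation.
\newblock {\em Comm. Math. Phys.}, 121:501--505, 1989.

\bibitem{Chatterjee}
S. Chatterjee.
\newblock On the decay of correlations in the random field Ising model.
\newblock {\em Comm. Math. Phys.}, 362:253--267, 2018.

\bibitem{CGGK}
J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten.
\newblock Greedy lattice animals I: upper bounds.
\newblock {\em Ann. Appl. Probab.}, 3:1151--1169, 1993.

\bibitem{DHP}
P. Dario, M. Harel and R. Peled.
\newblock Quantitative disorder effects in low-dimensional spin systems.
\newblock arXiv:2101.01711, 2021.

\bibitem{DGK}
A. Dembo, A. Gandolfi and H. Kesten.
\newblock Greedy lattice animals: negative values and unconstrained maxima.
\newblock {\em Ann. Probab.}, 29:205--241, 2001.

\bibitem{GK}
A. Gandolfi and H. Kesten.
\newblock Greedy lattice animals II: linear growth.
\newblock {\em Ann. Appl. Probab.}, 4:76--107, 1994.

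\bibitem{Gr}
G. Grimmett.
\newblock {\em Percolation}, second edition. Springer, 1999.

\bibitem{Ham}
A. Hammond.
\newblock Greedy lattice animals: geometry and criticality.
\newblock {\em Ann. Probab.}, 34:593--637, 2006. Version with an appendix: arXiv:math/0411459.

\bibitem{Martin}
J. B. Martin.
\newblock Linear growth for greedy lattice animals.
\newblock {\em Stoch. Proc. Appl.}, 98:43--66, 2002.

\bibitem{Timar}
\'A. Tim\'ar.
\newblock Boundary-connectivity via graph theory.
\newblock {\em Proc. Amer. Math. Soc.}, 141:475--480, 2013.

\bibitem{Yukich}
J. E. Yukich.
\newblock {\em Probability Theory of Classical Euclidean Optimization Problems}.
\newblock Lecture Notes in Math. 1675, Springer, 1998.

\end{thebibliography}
\end{document}
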